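\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\E}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
\DeclareMathOperator{\var}{\mathsf{Var}}
\DeclareMathOperator{\cov}{\mathsf{Cov}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diver}{div}

\title{Limit laws and the optimal uniform rate of normal approximation
for the least squares estimator in a spatial AR model}
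\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least squares estimator in the model
$X_{k,\ell}=\alpha X_{k-1,\ell}+\beta X_{k,\ell-1}+\eps_{k,\ell}$,
observed on a triangle of side $n$. For stationary models we find all of its
limit laws, under second moments and with no restriction on how the parameters
approach the boundary of stability. The self-normalized estimator is always
asymptotically normal. Under fourth moments the error of this approximation is
$O(n^{-1/4})$ uniformly in the parameters, and this order is optimal. For
Gaussian innovations the same bound holds in total variation, uniformly over all
$(\alpha,\beta)\in\R^2$ and all boundary values.

\medskip\noindent
\textit{AMS subject classifications.} Primary 62M10; Secondary 62F12, 60F05.
\end{abstract}

\section{Introduction}

Unilateral autoregressions are standard models for data on a planar lattice,
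such as field trials and digital images; see \cite{br}. Near the boundary of
stability they behave differently from time series. In a nearly unstable AR(1)
process the least squares estimator (LSE) has a non-normal limit, even after
self-normalization \cite{cw}. In the nearly unstable doubly geometric spatial
model, Bhattacharyya \emph{et al.}\ \cite{brf} found normal limits.

This paper concerns the model
\begin{equation}\label{model}
 X_{k,\ell}=\alpha X_{k-1,\ell}+\beta X_{k,\ell-1}+\eps_{k,\ell},
\end{equation}
where the innovations are independent with mean $0$ and variance $1$. Put
$\theta:=(\alpha,\beta)^\top$ and $\varrho:=|\alpha|+|\beta|$. If $\varrho<1$,
the \emph{stationary solution} is
\[
 X_{k,\ell}=\sum_{i,j\ge0}\binom{i+j}{i}\alpha^i\beta^j\eps_{k-i,\ell-j}.
\]
We do not assume that the innovations are identically distributed, so
stationarity refers to the covariances. Consider the triangle
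$T_n:=\{(k,\ell)\in\mathbb Z^2:k+\ell\ge1,\ k\le n,\ \ell\le0\}$, which has
$N:=n(n+1)/2$ points. On $T_n$ a solution of \eqref{model} is determined by the
innovations in $T_n$ and by the \emph{boundary values} $X_{x,-x}$,
$0\le x\le n$. We always assume that these two families are independent. With
$Z(k,\ell):=(X_{k-1,\ell},X_{k,\ell-1})^\top$, the LSE satisfies
\[
 \widehat\theta_n-\theta=B_n^{-1}A_n,\qquad
 A_n:=\sum_{u\in T_n}Z(u)\eps_u,\qquad B_n:=\sum_{u\in T_n}Z(u)Z(u)^\top .
\]
Its self-normalized version is
\[
 F_n:=B_n^{1/2}(\widehat\theta_n-\theta)=B_n^{-1/2}A_n ,
\]
with the symmetric square root. If $B_n$ is singular, set
$\widehat\theta_n=F_n=0$.

For zero boundary values and a fixed $\theta$ with $\varrho\le1$, Baran, Pap and
van Zuijlen \cite{bpz07} proved that the LSE is asymptotically normal. For
$\varrho=1$ and $\alpha\beta\ne0$, Baran, Pap and Sikolya \cite{bps} showed,
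under fourth moments, that $\varrho$ is estimated at the faster rate $n^{5/4}$.
A three-parameter model is treated in \cite{bp12}.

Nearly unstable stationary sequences were studied in \cite{bpz04} for
$\alpha=\beta$, and in general by Baran and Pap \cite{bp}, which is the closest
earlier work. There the $r$-th model has i.i.d.\ innovations, parameters
$\alpha=\alpha_0-\gamma_r/r$ and $\beta=\beta_0-\delta_r/r$ with
$|\alpha_0|+|\beta_0|=1$ and convergent $\gamma_r,\delta_r$, and is observed on
a translate of $T_n$, $n=n_r$. Theorem 1.1 of \cite{bp} gives asymptotic
normality if the eighth moments are bounded and
\begin{align}
 nr^{-1/2}(|\gamma_r|+|\delta_r|)^{1/2}&\to\infty
   &&\text{when }\alpha_0\beta_0\ne0,\label{bp1}\\
 nr^{-1}|\gamma_r^2-\delta_r^2|^{1/2}&\to\infty
   &&\text{when }\alpha_0\beta_0=0.\label{bp2}
\end{align}
In the second case $\gamma_r/\delta_r$ is also required to have a limit in
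$[-\infty,\infty]$ other than $\pm1$; Remark 1.2 of \cite{bp} removes this
requirement but keeps \eqref{bp2}. We know of no earlier result for this model
that is uniform in $\theta$, gives a rate of normal approximation, or covers
$\varrho>1$.

Our first theorem needs none of these conditions. For $\varrho<1$ put
$\varrho_-:=|\alpha|-|\beta|$ and $\varsigma:=\sign(\alpha)\sign(\beta)$, with
$\sign(0):=1$. Define $\sigma>0$ and $q\in[0,1)$ by
\begin{equation}\label{sq}
 \sigma^2:=\big((1-\varrho^2)(1-\varrho_-^2)\big)^{-1/2},\qquad
 \frac{1-q}{1+q}=\Big(\frac{1-\varrho^2}{1-\varrho_-^2}\Big)^{1/2}.
\end{equation}
For the stationary solution, $Z(u)$ has covariance matrix
$\Sigma:=\sigma^2\left(\begin{smallmatrix}1&\varsigma q\\
\varsigma q&1\end{smallmatrix}\right)$. Throughout,
$\zeta=(\zeta_1,\zeta_2)^\top$ is a standard normal vector.

\begin{Thm}\label{limit}
Consider any sequence of stationary solutions of \eqref{model}, observed on
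triangles with $n\to\infty$. The parameters and the laws of the innovations may
vary along the sequence. Assume that $\varrho<1$ in each model and that the
squares of all the innovations are uniformly integrable.

\smallskip\noindent
{\rm(i)} We have $F_n\distr\zeta$.

\smallskip\noindent
{\rm(ii)} Suppose that $n(1-q)\to\lambda\in[0,\infty]$ and, if
$\lambda<\infty$, that $|\beta|/\varrho\to\nu$. Then
\[
 \sqrt{\frac{N\sigma^2}2}
 \begin{pmatrix}
 \sqrt{1+q}\,\big(\widehat\alpha_n-\alpha+\varsigma(\widehat\beta_n-\beta)\big)\\
 \sqrt{1-q}\,\big(\widehat\alpha_n-\alpha-\varsigma(\widehat\beta_n-\beta)\big)
 \end{pmatrix}
 \distr\begin{pmatrix}\zeta_1/\sqrt{\Xi}\\ \zeta_2\end{pmatrix}.
\]
Here $\Xi:=1$ if $\lambda=\infty$. Otherwise
\[
 \Xi:=2\int_0^1\!\!\int_0^{1-t}U(x+\nu t)^2\,\dd x\,\dd t,
\]
where $U$ is a continuous centered Gaussian process, independent of $\zeta$,
with covariance $e^{-\lambda|y-y'|}$.
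\end{Thm}

Every sequence has a subsequence to which (ii) applies, so the list of limits is
complete. For $\lambda=0$ the first coordinate has the standard Cauchy law, as
in very nearly unstable stationary AR(1) processes \cite{ag}.

\begin{Cor}\label{cor}
Under the assumptions of Theorem \ref{limit} the following hold.

\smallskip\noindent
{\rm(a)} If $\theta\to(\alpha_0,\beta_0)^\top$ at any speed, where
$|\alpha_0|+|\beta_0|=1$ and $\alpha_0\beta_0\ne0$, then
\[
 n(\widehat\theta_n-\theta)\distr\mathcal N_2\left(0,\,2|\alpha_0\beta_0|
 \begin{pmatrix}1&-\sign(\alpha_0\beta_0)\\-\sign(\alpha_0\beta_0)&1
 \end{pmatrix}\right).
\]
{\rm(b)} $(N\Sigma)^{1/2}(\widehat\theta_n-\theta)\distr\zeta$ if and only if
$n(1-q)\to\infty$.
\end{Cor}

\begin{proof}
By \eqref{sq},
\begin{equation}\label{sq2}
 \sigma^2(1-q)=(1+q)/(1-\varrho_-^2)\ge1 .
\end{equation}
In (a) this tends to $1/(2|\alpha_0\beta_0|)$, while $\sigma\to\infty$. Now
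apply Theorem \ref{limit}(ii) along subsequences. For (b), the vector in (ii) is
an orthogonal transform of $(N\Sigma)^{1/2}(\widehat\theta_n-\theta)$. If
$\lambda<\infty$, then $\var\Xi>0$, so $\zeta_1/\sqrt\Xi$ is not normal, by the
uniqueness of Laplace transforms.
\end{proof}

\begin{Rem}
Part (a) shows that \eqref{bp1} is superfluous. If $\alpha_0\beta_0=0$ and
$\gamma_r/\delta_r$ has a limit other than $\pm1$, then $q$ stays away from $1$
by \eqref{sq}, so \eqref{bp2} is superfluous too. In the remaining cases (b)
gives the exact condition. The arXiv version of \cite{bp} has
$|\alpha_0\beta_0|$ in place of $2|\alpha_0\beta_0|$ in (a); a factor $2$ is lost
in its formula (6.3). Our constant agrees with the one in \cite{bps}, where the
triangle has side $2n$.
\end{Rem}

The second theorem gives the rate. Let $d_{\rm TV}(F,\zeta)$ be the supremum of
$|\PP(F\in K)-\PP(\zeta\in K)|$ over Borel sets $K\subset\R^2$, and let
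$d_{\rm c}(F,\zeta)$ be the supremum over convex Borel sets.

\begin{Thm}\label{rate}
{\rm(i)} There is an absolute constant $C$ such that, for normal innovations,
every $\theta\in\R^2$, arbitrary boundary values and every $n$,
\[
 d_{\rm TV}(F_n,\zeta)\le Cn^{-1/4}.
\]
{\rm(ii)} Let $\sup_u\E\eps_u^4\le M_4$. Assume either that $\varrho<1$ and $X$
is stationary, or that $\varrho\le1$ and the boundary values are zero. Then
$d_{\rm c}(F_n,\zeta)\le Cn^{-1/4}$, where $C$ depends only on $M_4$.

\smallskip\noindent
{\rm(iii)} The order $n^{-1/4}$ is optimal in both statements. For the
stationary Gaussian model with $\alpha=\beta=\frac12(1-\frac1n)$, there is $c>0$
such that $\PP\big((1,1)F_n\le0\big)\ge\frac12+cn^{-1/4}$ for all large $n$.
\end{Thm}

\begin{Rem}
Thus, for Gaussian innovations, the usual $\chi^2_2$ confidence ellipse is valid
uniformly over stable, unstable and explosive parameters. Normality cannot be
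dropped from (i). Take $\theta=0$ and let $X_{1,-1}\to\infty$, the other boundary
values being zero. Then, for fixed $n\ge2$, $F_n$ tends to a pair of
innovations. We do not claim that fourth moments are necessary in (ii).
\end{Rem}

We may assume $\alpha,\beta\ge0$. Indeed, as in \cite{bps}, multiply
$X_{k,\ell}$ and $\eps_{k,\ell}$ by $\sign(\alpha)^k\sign(\beta)^\ell$. The new
field has parameters $(|\alpha|,|\beta|)$, and the coordinates of $F_n$ and
$\widehat\theta_n-\theta$ are multiplied by $\sign(\alpha)$ and $\sign(\beta)$.
We may also assume that $n$ exceeds an absolute constant. The letters $C$ and
$c$ denote positive constants that depend at most on $M_4$.

For deterministic boundary values put
\begin{gather*}
 m(u):=\E Z(u),\qquad\Lambda:=\E B_n,\qquad
 \tA:=\Lambda^{-1/2}A_n,\qquad\tB:=\Lambda^{-1/2}B_n\Lambda^{-1/2},\\
 \mathcal L:=\sum_{u\in T_n}|\Lambda^{-1/2}m(u)|^3,\qquad
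 \bar\varrho:=\max(1,\varrho),\qquad\eta:=n^{-1/4}\bar\varrho^{\,-n/4}.
\end{gather*}
For random boundary values, the expectations in these definitions are
conditional on the boundary. We read $\tr\tB^{-1}$ as $\infty$ if $\tB$ is
singular. The upper bounds in Theorem \ref{rate} come from four propositions.

\begin{Pro}\label{stein}
For normal innovations, deterministic boundary values and any $\kappa\ge1$,
\[
 d_{\rm TV}(F_n,\zeta)\le C\kappa^C\eta+C\,\PP\big(\tr(\tB+\tB^{-1})>\kappa\big).
\]
\end{Pro}

\begin{Pro}\label{inv}
In the same setting, let $\kappa:=7$ if $\varrho^2\le1+n^{-11/12}$, and
$\kappa:=3(n\varrho)^{20}$ otherwise. Then
$\PP\big(\tr(\tB+\tB^{-1})>\kappa\big)\le Cn^{-1/4}$.
\end{Pro}

\begin{Pro}\label{lind}
If $\varrho\le1$, $\sup_u\E\eps_u^4\le M_4$ and the boundary values are
deterministic, then $d_{\rm c}(F_n,\zeta)\le C(n^{-1/4}+\mathcal L^{1/4})$.
\end{Pro}

\begin{Pro}\label{lev}
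If $\varrho<1$, $\sup_u\E\eps_u^4\le M_4$ and $X$ is stationary, then
$\E\min(1,\mathcal L^{1/4})\le Cn^{-1/4}$.
\end{Pro}

If $\varrho^2>1+n^{-11/12}$, then $n\log\varrho\ge cn^{1/12}$, so
$(n\varrho)^C\varrho^{-n/4}\le1$ for large $n$. Hence Propositions \ref{stein}
and \ref{inv} give Theorem \ref{rate}(i), after conditioning on the boundary.
Propositions \ref{lind} and \ref{lev} give Theorem \ref{rate}(ii), since
$\mathcal L=0$ for zero boundary values. Theorem \ref{limit} and Theorem
\ref{rate}(iii) are proved in the last two sections.

Several of the tools are borrowed. We separate the directions $(1,1)$ and
$(1,-1)$ in the spirit of \cite{bps}. Proposition \ref{stein} uses the
Malliavin--Stein method \cite{np1}, and Proposition \ref{lind} uses Lindeberg
replacement for multilinear polynomials as in \cite{moo}. The lower bound comes
from a one-term Edgeworth expansion, as in \cite{np2}. Proposition \ref{inv}
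uses the net argument familiar from random matrix theory.

\section{Covariance structure}

Write $X_t(x):=X_{t+x,-x}$ and call $t$ the \emph{level}. Then $T_n$ consists of
the pairs $(t,x)$ with $1\le t\le n$ and $0\le x\le n-t$, and $X_0$ is the
vector of boundary values. For $a\in\R^2$ put
$(D_af)(x):=a_1f(x)+a_2f(x+1)$. These operators commute, and they shorten a
finite sequence by one. With $P:=D_\theta$, the model reads
$X_t=PX_{t-1}+\eps_t$. The array $Z_a:=(a^\top Z(u))_{u\in T_n}$ equals
$D_aX_{t-1}$ on level $t$. Therefore
\begin{equation}\label{rep}
 Z_a=m_a+L_a\eps,\qquad (m_a)_t=D_aP^{t-1}X_0,\qquad
 (L_ay)_t:=\sum_{i=1}^{t-1}D_aP^{t-1-i}y_i .
\end{equation}
We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_\HS$ for
the Hilbert--Schmidt norm.

Let $e_\pm:=(1,\pm1)^\top/\sqrt2$ and $a_\pm:=e_\pm^\top a$. Subscripts $\pm$
stand for $e_\pm$. The symbols of $D_a$ and $P$ are
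$d_a:=a_1+a_2e^{\mathrm i\omega}$ and $p:=d_\theta$. Put $s:=\sin(\omega/2)$ and
$b:=\alpha\beta/\varrho^2\le1/4$, with $b:=0$ if $\varrho=0$. Then
\[
 |p|^2=\varrho^2(1-4bs^2),\quad |d_+|^2=2(1-s^2),\quad |d_-|^2=2s^2,\quad
 |d_a|^2=a_+^2|d_+|^2+a_-^2|d_-|^2 .
\]
Integrals of symbols are taken with respect to $\dd\omega/2\pi$ on $[-\pi,\pi]$.
By Parseval's identity,
\begin{equation}\label{hs}
 \|L_a\|_\HS^2=\sum_{j=0}^{n-2}\binom{n-j}2g_a(j)=a_+^2h_+^2+a_-^2h_-^2,
\end{equation}
where $g_a(j):=\int|d_a|^2|p|^{2j}$ and $h_\pm:=\|L_\pm\|_\HS$. For
deterministic $X_0$ we have
\[
 |a|_\Lambda^2:=a^\top\Lambda a=\E\|Z_a\|^2=\|m_a\|^2+\|L_a\|_\HS^2 .
\]
In particular $\Lambda$ is positive definite.

Put $\tau:=\min(n,(1-\varrho)^{-1})$ if $\varrho<1$, and $\tau:=n$ otherwise.
Let $w:=\min(1,(b\tau)^{-1/2})$, so that $w\ge\tau^{-1/2}$. For $|s|\le w/2$ we
have $4bs^2\le\min(1/4,1/\tau)$. Hence
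\begin{equation}\label{low}
 |p|^{2j}\ge c\varrho^{2j}\ \text{ for }|s|\le w/2,\qquad
 g_\pm(j)\ge c\varrho^{2j}w^{2\mp1},\qquad 0\le j\le\tau .
\end{equation}

\begin{Lem}\label{op}
{\rm(a)} If $\varrho\le1$, then $\|L_a\|\le Cn^{-1/4}\|L_a\|_\HS$, and every row
and column of $L_a$ has norm at most $Cn^{-1}\|L_a\|_\HS$.

\noindent
{\rm(b)} If $1\le\varrho^2\le1+n^{-11/12}$, then
$\|L_a\|\le Cn^{-1/8}\|L_a\|_\HS$.

\noindent
{\rm(c)} If $\varrho\ge1$, then $h_\pm^2\ge cn^3\varrho^nw^{2\mp1}$.
\end{Lem}

\begin{proof}
By \eqref{hs} it suffices to bound the operator norms for $a=e_\pm$. The matrix
$L_a$ is the compression to $T_n$ of a convolution on $\mathbb Z^2$. Since
$\sqrt{1-4bs^2}\le1-2bs^2$,
\[
 \|L_a\|\le\sup_\omega|d_a|\sum_{j<n}|p|^j
 \le\bar\varrho^{\,n}\sup_\omega|d_a|\min\big(\tau,(2bs^2)^{-1}\big).
\]
This gives $\|L_\pm\|^2\le2\bar\varrho^{\,2n}\tau^2w^{1\mp1}$.

(a) For $0\le j\le\tau/4$ we have $\varrho^{2j}\ge c$. So \eqref{hs} and
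\eqref{low} give $h_\pm^2\ge cn^2\tau w^{2\mp1}$, and
\[
 \|L_\pm\|^2/h_\pm^2\le C\tau/(n^2w)\le C\tau^{3/2}n^{-2}\le Cn^{-1/2}.
\]
A row or column has squared norm at most $\sum_{j\le n-2}g_a(j)$. As $g_a$ is
nonincreasing, this is at most
$2\sum_{j\le n/2}g_a(j)\le Cn^{-2}\|L_a\|_\HS^2$.

(b) Keep the terms with $n-j\le n^{11/12}$ in \eqref{hs}. For these
$\varrho^{2j}\ge\varrho^{2n}/e$, so
$h_\pm^2\ge cn^{11/4}\varrho^{2n}w^{2\mp1}$. Thus
$\|L_\pm\|^2/h_\pm^2\le Cn^{-3/4}/w\le Cn^{-1/4}$.

(c) Keep the terms with $n/2\le j\le3n/4$.
\end{proof}

For strongly explosive parameters, $\|L_a\|$ can be comparable to
$\|L_a\|_\HS$. But $L_a$ will be applied only to solutions of the homogeneous
equation, and on these it is much smaller.

\begin{Lem}\label{iter}
For every $\theta$, every deterministic $X_0$ and all $a,a',a''\in\R^2$,
\[
 \E\|L_aZ_{a''}\|^2\le C\eta^2|a|_\Lambda^2|a''|_\Lambda^2,\qquad
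 \E\|L_aL_{a'}Z_{a''}\|^2\le C\eta^4|a|_\Lambda^2|a'|_\Lambda^2|a''|_\Lambda^2 .
\]
\end{Lem}

\begin{proof}
For $\varrho\le1$ use Lemma \ref{op}(a). Let $\varrho>1$. We claim that if
$z^{(j+1)}=Pz^{(j)}$ for $0\le j<J\le n-1$, then for $k\in\{0,1\}$
\begin{equation}\label{energy}
 \sum_{j<J}(j+1)^{2k+2}\|D_az^{(j)}\|^2
 \le C\eta^2\|L_a\|_\HS^2\sum_{j\le J}(j+1)^{2k}\|z^{(j)}\|^2 .
\end{equation}
By \eqref{hs} it suffices to take $a=e_\pm$. Let $K_\pm$ be the ratio of the sum
on the left to the sum on the right. Clearly $K_\pm\le2n^2$. Summing the
identity
$(\alpha u+\beta v)^2+\alpha\beta(u-v)^2=\varrho(\alpha u^2+\beta v^2)$
over neighbouring entries of a sequence $f$ gives
\[
 2\alpha\beta\|D_-f\|^2\le\varrho^2\|f\|^2-\|Pf\|^2 .
\]
Apply this to $f=z^{(j)}$, multiply by $(j+1)^{2k+2}$ and sum over $j$. Since
\[
 \varrho^2(j+1)^{2k+2}-j^{2k+2}\le\big(n^2(\varrho^2-1)+4n\big)(j+1)^{2k},
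\]
we obtain
\[
 K_-\le\frac{n^2(\varrho^2-1)+4n}{2b\varrho^2}
 \le\frac nb(2+n\log\varrho)\le\frac{2n}b\varrho^{n/2}.
\]
Hence $K_\pm\le2\varrho^{n/2}n^2w^{1\mp1}$. By Lemma \ref{op}(c),
$K_\pm/h_\pm^2\le C\varrho^{-n/2}/(nw)\le C\eta^2$. This proves \eqref{energy}.

Call an array $y$ \emph{free} if, for some $r\ge1$, it vanishes below level $r$
and $y_{r+j}=P^jy_r$ for $j\ge0$. For such $y$, commutativity gives
\[
 (L_ay)_{r+j+1}=(j+1)D_ay_{r+j},\qquad
 (L_aL_{a'}y)_{r+j+2}=\binom{j+2}2D_aD_{a'}y_{r+j},
\]
and both arrays vanish on the lower levels. Use \eqref{energy} first with $k=0$,
$z^{(j)}=y_{r+j}$, and then with $k=1$, $z^{(j)}=D_{a'}y_{r+j}$. We get
\[
 \|L_ay\|\le C\eta\|L_a\|_\HS\|y\|,\qquad
 \|L_aL_{a'}y\|\le C\eta\|L_a\|_\HS\|L_{a'}y\| .
\]
The array $m_{a''}$ and all columns of $L_{a''}$ are free. For any matrix $K$,
the quantity $\E\|KZ_{a''}\|^2$ is the sum of $\|Ky\|^2$ over these arrays $y$.
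The lemma follows.
\end{proof}

We shall use two elementary moment bounds. Suppose $\sup_u\E\eps_u^4\le M_4$.
Then the $L_4$-norm of a linear form in the innovations is at most $C$ times its
$L_2$-norm. Also, for a vector $v$ and a Hilbert--Schmidt matrix $K$, expanding
the square gives
\begin{equation}\label{var}
 \var\|v+K\eps\|^2\le C\big(\|K^\top v\|^2+\|K^\top K\|_\HS^2\big)
 \le C\|K\|^2\,\E\|v+K\eps\|^2 .
\end{equation}
For $i=1,2$ let $Z_i,m_i,L_i$ correspond to $a$ equal to the $i$-th column of
$\Lambda^{-1/2}$, so that $|a|_\Lambda=1$. Then $\tA_i=\langle Z_i,\eps\rangle$,
$\tB_{ij}=\langle Z_i,Z_j\rangle$, $\E\tB=I$ and $\E|\tA|^2=2$. Apply
\eqref{var} to $Z_1$, $Z_2$ and $Z_1+Z_2$. For deterministic $X_0$, Lemma
\ref{op} yields
\begin{equation}\label{conc}
 \E\|\tB-I\|^2\le
 \begin{cases}Cn^{-1/2}&\text{if }\varrho\le1,\\
 Cn^{-1/4}&\text{if }\varrho^2\le1+n^{-11/12}.\end{cases}
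\end{equation}

The matrix $\Lambda$ may be very ill-conditioned. The next lemma shows that this
does no harm. For positive definite $G$ put
$H_\Lambda(G):=(\Lambda^{1/2}G\Lambda^{1/2})^{-1/2}\Lambda^{1/2}$, so that
$F_n=H_\Lambda(\tB)\tA$.

\begin{Lem}\label{root}
We have $H_\Lambda(G)^\top H_\Lambda(G)=G^{-1}$, and $H_\Lambda(G)=G^{-1/2}$ if
$G$ commutes with $\Lambda$. The function $H_\Lambda$ and its derivatives of
order at most three are bounded by $C(\tr(G+G^{-1}))^C$, uniformly in $\Lambda$.
\end{Lem}

\begin{proof}
The first two statements are immediate. A positive definite $2\times2$ matrix
$B$, with adjugate $\overline B$, satisfies
\begin{equation}\label{sqrt}
 B^{-1/2}=\frac{\overline B+\sqrt{\det B}\,I}
 {\sqrt{\det B}\,\big(\tr B+2\sqrt{\det B}\big)^{1/2}},
\end{equation}
as one checks on the eigenvalues. With $R:=\Lambda^{1/2}$ this gives
\[
 H_\Lambda(G)=\frac{\overline R\,\overline G+\sqrt{\det G}\,R}
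 {\sqrt{\det G}\,\big(\tr(R^2G)+2\det R\,\sqrt{\det G}\big)^{1/2}} .
\]
Scaling $R$ does not change this expression, so assume $\tr R=1$. Then the
entries of $R$ are bounded and $\tr(R^2G)\ge\lambda_{\min}(G)/2$. The bounds
follow by differentiation.
\end{proof}

Finally, let $X$ be stationary. Each level has spectral density
\begin{equation}\label{spec}
 \sum_{j\ge0}|p|^{2j}=\frac1{1-|p|^2}=\frac{\sigma^2(1-q^2)}{(1-q)^2+4qs^2}.
\end{equation}
Indeed, the reciprocals of the last two expressions are affine in $s^2$, and by
\eqref{sq} they agree at $s^2=0$ and $s^2=1$. The right side is a multiple of
the Poisson kernel, so $\cov(X_t(x),X_t(y))=\sigma^2q^{|x-y|}$. In particular
$\Sigma e_\pm=\sigma^2(1\pm q)e_\pm$.

\section{Proof of Proposition \ref{stein}}

We differentiate along the regressors themselves. For a smooth function $f$ of
$\eps\in\R^{T_n}$ put $\partial_jf:=\langle Z_j,\nabla f\rangle$, $j=1,2$. The
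vector field $Z_j$ has divergence $\tr L_j=0$. So, if $f$ and $\nabla f$ grow at
most polynomially, Gaussian integration by parts gives
\begin{equation}\label{ibp}
 \E\,\partial_jf=\E(\tA_jf).
\end{equation}
Note that $\partial_j\eps=Z_j$ and $\partial_jZ_i=L_iZ_j$. Therefore
\begin{align*}
 \partial_j\tA_i&=\tB_{ij}+\Gamma_{ij},\qquad
 \Gamma_{ij}:=\langle L_iZ_j,\eps\rangle,\\
 \partial_k\Gamma_{ij}&=\langle L_iL_jZ_k,\eps\rangle+\langle L_iZ_j,Z_k\rangle,\\
 \partial_k\tB_{ij}&=\langle L_iZ_k,Z_j\rangle+\langle Z_i,L_jZ_k\rangle .
\end{align*}
Similarly, $\partial_l\partial_k\tB_{ij}$ is a sum of four terms of the types
$\langle LLZ,Z\rangle$ and $\langle LZ,LZ\rangle$.

Let $Y$ be the sum of the absolute values of all entries of $\Gamma$,
$\partial_k\Gamma$, $\partial_k\tB$ and $\partial_l\partial_k\tB$. Level $t$ of
$L_iZ_j$ depends only on innovations of lower levels, so
$\E\langle L_iZ_j,\eps\rangle^2=\E\|L_iZ_j\|^2$. The same holds for
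$L_iL_jZ_k$. By Lemma \ref{iter} and the Cauchy--Schwarz inequality,
$\E Y\le C\eta$. On Gaussian polynomials of degree at most two, all $L_r$-norms
with $1\le r<\infty$ are equivalent, with constants depending only on $r$
\cite[Chapter 5]{janson}. Hence
\begin{equation}\label{R}
 \E R\le C\eta,\qquad\text{where } R:=(1+|\tA|)^2(Y+Y^2).
\end{equation}

Write $H:=H_\Lambda(\tB)$, so $F_n=H\tA$, and let $J$ be the matrix with entries
$\partial_j(F_n)_i$. Since $H^\top H=\tB^{-1}$,
\[
 H^\top J=I+\Delta,\qquad
 \Delta:=\tB^{-1}\Gamma+H^\top\big[(\partial_1H)\tA,\ (\partial_2H)\tA\big].
\]
By Lemma \ref{root} and the chain rule, on the set
$\{\tr(\tB+\tB^{-1})\le2\kappa\}$ we have
\begin{equation}\label{small}
 (1+|\tA|)\|\Delta\|+\|\partial_k\Delta\|+\|\partial_kH\|\le C\kappa^CR .
\end{equation}
Fix a smooth $\psi:\R\to[0,1]$ that equals $1$ on $(-\infty,1]$ and $0$ on
$[2,\infty)$. Define
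\[
 \chi:=\psi\big(\tr(\tB+\tB^{-1})/\kappa\big)\,\psi\big(8\|\Delta\|_\HS^2\big),
\]
with $\chi:=0$ where $\tB$ is singular. This function is smooth. By \eqref{R},
\eqref{small} and Markov's inequality,
\begin{equation}\label{chi}
 \E(1-\chi)\le\PP\big(\tr(\tB+\tB^{-1})>\kappa\big)+C\kappa^C\eta .
\end{equation}
On the support of $\chi$ we have $\|\Delta\|\le1/2$. So the matrix
$K:=J^{-1}=(I+\Delta)^{-1}H^\top$ exists there, and
\[
 \|K\|\le C\kappa^C,\qquad \|\partial_j(\chi K)\|\le C\kappa^CR,\qquad
 \tA^\top K=F_n^\top-\tA^\top\Delta K .
\]
Let $g:\R^2\to\R^2$ be smooth and bounded, with bounded derivative. Apply
\eqref{ibp} to $f=\chi\,(Kg(F_n))_j$ and sum over $j$. As $JK=I$, we obtain
\[
 \E\big[\chi\big(\diver g(F_n)-F_n^\top g(F_n)\big)\big]
 =-\E\big[\chi\,\tA^\top\Delta Kg(F_n)\big]
  -\sum_{j,k}\E\big[\partial_j(\chi K_{jk})\,g_k(F_n)\big].
\]
The right side has absolute value at most $C\kappa^C\eta\sup|g|$.

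Now let $f$ be smooth and compactly supported on $\R^2$, with $|f|\le1$. Put
\[
 f_t(x):=\E f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,\zeta\big),\qquad
 g:=-\int_0^\infty\nabla f_t\,\dd t .
\]
The Ornstein--Uhlenbeck equation gives
$\diver g(x)-x^\top g(x)=f(x)-\E f(\zeta)$. Also
$|\nabla f_t|\le e^{-t}(1-e^{-2t})^{-1/2}$, so $|g|\le\pi/2$. Thus
$|\E[\chi(f(F_n)-\E f(\zeta))]|\le C\kappa^C\eta$. Combine this with
\eqref{chi} and take the supremum over $f$. \qed

\section{Proof of Proposition \ref{inv}}

If $\|\tB-I\|\le1/2$, then $\tr(\tB+\tB^{-1})\le7$. So the first case follows
from \eqref{conc}.

Let $\varrho^2>1+n^{-11/12}$. Note that
$\lambda_{\min}(\tB)=\min_{|a|_\Lambda=1}\|Z_a\|^2$. By Markov's inequality, the
event
\[
 \mathcal E:=\big\{\tr\tB\le n^2,\ \|L_+\eps\|^2\le nh_+^2,\
 \|L_-\eps\|^2\le nh_-^2\big\}
\]
has probability at least $1-3/n$. On $\mathcal E$ we have, for all $a$,
\[
 \|Z_a\|\le n|a|_\Lambda,\qquad\|L_a\eps\|\le\sqrt{2n}\,\|L_a\|_\HS .
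\]
If $|a|_\Lambda=1$ and $\|L_a\|_\HS\le1/n$, it follows that
$\|Z_a\|\ge\sqrt{1-n^{-2}}-\sqrt{2/n}\ge1/2$ on $\mathcal E$.

It remains to treat $\mathcal S:=\{a:|a|_\Lambda=1,\ \|L_a\|_\HS>1/n\}$. For
$a\in\mathcal S$, \eqref{hs} gives $n^{-2}\le n^3\varrho^{2n}|a|^2$. Consider
the two entries of $Z_a$ on level $n-1$. We have $|d_a|^2\ge2s^2|a|^2$ for
$|s|\le1/2$. So, by \eqref{low}, for every unit vector $v$,
\[
 \var\big(v_1Z_a(n-1,0)+v_2Z_a(n-1,1)\big)
 \ge\int|d_v|^2|d_a|^2|p|^{2(n-3)}
 \ge c|a|^2\varrho^{2n-6}w^5\ge c(n\varrho)^{-8}.
\]
These two entries therefore have a joint Gaussian density bounded by
$C(n\varrho)^8$. Consequently
$\PP(\|Z_a\|\le2\delta)\le C\delta^2(n\varrho)^8$ for every $\delta>0$.

Take $\delta:=(n\varrho)^{-10}$. Choose a $(\delta/n)$-net of $\mathcal S$ in
the norm $|\cdot|_\Lambda$, consisting of at most $Cn/\delta$ points of
$\mathcal S$. If $\mathcal E$ occurs and $\|Z_a\|\le\delta$ for some
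$a\in\mathcal S$, then $\|Z_{a'}\|\le2\delta$ at some point $a'$ of the net.
This has probability at most $Cn\delta(n\varrho)^8\le C/n$. Hence, with
probability at least $1-C/n$,
$\tr(\tB+\tB^{-1})\le n^2+2\delta^{-2}\le3(n\varrho)^{20}$. \qed

\section{Proof of Proposition \ref{lind}}

Put $\delta:=n^{-1/4}+\mathcal L^{1/4}$; we may assume $\delta\le1$. The
estimates below hold for any independent standardized innovations with fourth
moments at most $\max(M_4,3)$. The quantities $\Lambda$ and $\mathcal L$ do not
depend on their laws.

Write $\tB=G+Q$, where $Q_{ij}:=\sum_u(L_i^\top L_j)_{uu}(\eps_u^2-1)$. Then
$(\tA,G)$ is affine in each single innovation. By Lemma \ref{op}(a),
$|(L_i^\top L_j)_{uu}|\le Cn^{-2}$, so $\E\|Q\|^2\le Cn^{-2}$. Together with
\eqref{conc} and $\E|\tA|^2=2$, this shows that with probability at least
$1-Cn^{-1/4}$
\[
 \|\tB-I\|\le\tfrac12,\qquad\|G-I\|_\HS^2\le\tfrac18,\qquad|\tA|^2\le n^{1/4}.
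\]
On this event, $|F_n-H_\Lambda(G)\tA|\le C\|Q\||\tA|$ by Lemma \ref{root}. Since
$\E\|Q\||\tA|\le C/n$, this bound exceeds $\delta$ with probability at most
$C/(n\delta)\le C\delta$.

Let $K\subset\R^2$ be a Borel set, with closed $\delta$-neighbourhood
$K^\delta$. By mollification, choose a smooth $\phi$ with
$\mathbf 1_{K^\delta}\le\phi\le\mathbf 1_{K^{2\delta}}$ whose derivatives of
order $k\le3$ are bounded by $C\delta^{-k}$. With $\psi$ as in Section 3, put
\[
 f(\tA,G):=\phi\big(H_\Lambda(G)\tA\big)\,\psi\big(n^{-1/4}|\tA|^2\big)\,
 \psi\big(8\|G-I\|_\HS^2\big),
\]
with $f:=0$ where the last factor vanishes. The preceding paragraph gives
\begin{equation}\label{sandwich}
 \PP(F_n\in K)-C\delta\le\E f(\tA,G)\le\PP(F_n\in K^{3\delta})+C\delta .
\end{equation}
By Lemma \ref{root}, the third derivative of $f$ in a direction $(v,W)$ is
bounded by $C\delta^{-3}(|v|+n^{1/8}\|W\|)^3$.

Replace the innovations one at a time by independent standard normal variables.
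At the step for the site $u$, the coefficient $(v_u,W_u)$ of $\eps_u$ in
$(\tA,G)$ is
\begin{align*}
 (v_u)_i&=m_i(u)+\big((L_i+L_i^\top)\eps\big)(u),\\
 (W_u)_{ij}&=(L_i^\top m_j+L_j^\top m_i)(u)
 +\sum_{u'\ne u}(L_i^\top L_j+L_j^\top L_i)_{uu'}\eps_{u'} .
\end{align*}
It is independent of $\eps_u$, and the first two moments of $\eps_u$ are
preserved. By Taylor's formula, the total change of $\E f$ is at most
\[
 C\delta^{-3}\sum_u\big(\E|v_u|^3+n^{3/8}\,\E\|W_u\|^3\big).
\]
Recall that $\|m_i\|\le1$ and $\|L_i\|_\HS\le1$. Lemma \ref{op}(a) gives
\[
 \E|v_u|^3\le C\big(|\Lambda^{-1/2}m(u)|^3+n^{-3}\big),\qquad
 \E\|W_u\|^2\le Cn^{-2},\qquad\sum_u\E\|W_u\|^2\le Cn^{-1/2}.
\]
As $W_u$ is affine in the innovations,
$\sum_u\E\|W_u\|^3\le C\sum_u(\E\|W_u\|^2)^{3/2}\le Cn^{-3/2}$. So the total
change is at most $C\delta^{-3}(\mathcal L+n^{-1})\le C\delta$.

Apply \eqref{sandwich} to the original and to the normal innovations, and use
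Theorem \ref{rate}(i). We get
$\PP(F_n\in K)\le\PP(\zeta\in K^{3\delta})+C\delta$ for every Borel set $K$.
Use this for a convex set and for its complement. The standard Gaussian measure
of the $3\delta$-neighbourhood of the boundary of a planar convex set is at most
$C\delta$ \cite[Section 3]{bhr}. The proposition follows. \qed

\section{Proof of Proposition \ref{lev}}

Put $V:=(N\Sigma)^{-1/2}B_n(N\Sigma)^{-1/2}$, so that $\E V=I$. Denote its
entries in the basis $e_+,e_-$ by $V_{++},V_{+-},V_{--}$.

\begin{Lem}\label{V}
$\var V_{--}\le C/n$, \ $\var V_{++}\le C/(n(1-q))$ \ and \
$\E V_{+-}^2\le C/n$.
\end{Lem}

\begin{proof}
By \eqref{spec}, the standardized sequence
$D_\pm X_{t-1}/\sqrt{\sigma^2(1\pm q)}$ has spectral density
\[
 f_\pm=\frac{(1\mp q)|d_\pm|^2}{(1-q)^2+4qs^2},\qquad\text{and}\qquad
 f_+\le\frac2{1-q},\quad f_-\le2 .
\]
Its restriction to level $t$ of $T_n$ has the form $K\eps$ with
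$\|K\|^2\le\sup f_\pm$. By \eqref{var}, its sum of squares has variance at most
$Cn\sup f_\pm$. Adding the $n$ standard deviations and dividing by $N$ gives the
first two bounds.

The cross products telescope. With $k:=n-t+1$,
\[
 \sum_{x=0}^{k-1}Z_+(t,x)Z_-(t,x)
 =\tfrac12\big(X_{t-1}(0)-X_{t-1}(k)\big)\big(X_{t-1}(0)+X_{t-1}(k)\big).
\]
The $L_2$-norm of this product is at most
$C\sigma^2\sqrt{1-q^k}\le C\sigma^2\sqrt{n(1-q)}$. Sum over $t$ and divide by
$N\sigma^2\sqrt{1-q^2}$.
\end{proof}

Let $n^{-1/4}\le r\le1/2$. We first show that $\PP(V_{++}\le r^2)\le Cr$.

If $\sigma^2\le n^{1/2}$, then $1-q\ge n^{-1/2}$ by \eqref{sq2}, and Chebyshev's
inequality applies. Suppose $\sigma^2>n^{1/2}$. Each of the variables
$Z_+(u)/\sqrt{\sigma^2(1+q)}$ is a linear form in the innovations, with variance
$1$ and coefficients at most $\sqrt2/\sigma$ in absolute value. By the
Berry--Esseen theorem, its square is at most $2r^2$ with probability at most
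$C(r+1/\sigma)\le Cr$. If $V_{++}\le r^2$, then at least half of these $N$
squares are at most $2r^2$. Markov's inequality now gives the claim.

If $V_{++}>r^2$, $V_{--}\ge1/2$ and $|V_{+-}|\le r/4$, then
$\lambda_{\min}(V)>r^2/2$. So Lemma \ref{V} gives
\[
 \PP\big(\lambda_{\min}(V)\le r^2/2\big)\le C\big(r+n^{-1}+n^{-1}r^{-2}\big)\le Cr .
\]
The final bound is trivial for $r>1/2$.

Let $\mu^2$, with $\mu>0$, be the smallest eigenvalue of
\[
 V^0:=\E(V\mid X_0)=(N\Sigma)^{-1/2}\Lambda(N\Sigma)^{-1/2}.
\]
Markov's inequality, applied along the corresponding eigenvector, gives
$\PP(\lambda_{\min}(V)\le2\mu^2\mid X_0)\ge1/2$. Hence $\PP(\mu\le r)\le Cr$ for
all $r\ge n^{-1/4}$. In particular,
\[
 \PP(\mu\le n^{-1/4})\le Cn^{-1/4},\qquad
 \E\big[\mu^{-4/7}\mathbf 1_{\{\mu>n^{-1/4}\}}\big]\le C .
\]
Put $S:=N^{-1}\sum_u|\Sigma^{-1/2}m(u)|^4$. Since $m(u)=\E(Z(u)\mid X_0)$,
Jensen's inequality gives $\E S\le C$. Also
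$\sum_u|\Lambda^{-1/2}m(u)|^2\le2$. By the Cauchy--Schwarz inequality,
\[
 \mathcal L\le\Big(2\sum_u|\Lambda^{-1/2}m(u)|^4\Big)^{1/2}
 \le Cn^{-1}\mu^{-2}S^{1/2}.
\]
H\"older's inequality with exponents $8$ and $8/7$ now yields
$\E[\mathcal L^{1/4}\mathbf 1_{\{\mu>n^{-1/4}\}}]\le Cn^{-1/4}$. \qed

\section{Proof of Theorem \ref{limit}}

By passing to subsequences we may assume the hypotheses of (ii) in both parts.
Put $A^*:=(N\Sigma)^{-1/2}A_n$ and
$V_\infty:=\Xi\,e_+e_+^\top+e_-e_-^\top$, which is almost surely positive
definite. We shall prove that
\begin{equation}\label{joint}
 (A^*,V)\distr(V_\infty^{1/2}\zeta,\,V_\infty).
\end{equation}
This gives (ii), because $(N\Sigma)^{1/2}(\widehat\theta_n-\theta)=V^{-1}A^*$.

For (i), note that $F_n=H_{N\Sigma}(V)A^*$. The diagonal part of $V$ in the
basis $e_\pm$ commutes with $\Sigma$. So Lemma \ref{root} shows that
\begin{equation}\label{HV}
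 V\distr V_\infty\quad\text{implies}\quad
 H_{N\Sigma}(V)-V^{-1/2}\to0\ \text{ in probability}.
\end{equation}
Thus \eqref{joint} gives (i) as well. In the first two steps we assume that the
fourth moments are bounded.

\medskip\noindent
\emph{Step 1: $V\distr V_\infty$.} By Lemma \ref{V}, only $V_{++}$ in the case
$\lambda<\infty$ needs attention. In this case $1-q=O(1/n)$. So
$\sigma\to\infty$ by \eqref{sq2}, and $1-\varrho^2\le(1-q)^2=O(n^{-2})$ by
\eqref{sq}. In particular $\varrho^n\to1$.

Let $S_t$ be binomial with parameters $(t,\beta/\varrho)$. Since
$\E(X_t\mid X_0)=P^tX_0$,
\[
 \cov(X_t(x),X_0(y))=\sigma^2\varrho^t\,\E q^{|x+S_t-y|}.
\]
Therefore, uniformly in $0\le t\le n$, $x$ and $y$,
\begin{align*}
 \sigma^{-2}\,\E\big(X_t(x)-X_0(y)\big)^2
 &\le2(1-\varrho^n)+2(1-q)\,\E|x+S_t-y|\\
 &\le o(1)+O(1)\,|x+\nu t-y|/n .
\end{align*}
With $U_n(y):=X_0(\lfloor ny\rfloor)/\sigma$, it follows that
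\[
 \E\Big|V_{++}-\frac1N\sum_{(t,x)\in T_n}U_n\Big(\frac{x+\nu t}n\Big)^2\Big|\to0 .
\]
Each $U_n(y)$ is a linear form in the innovations with coefficients at most
$1/\sigma$, and the covariances of $U_n$ tend to $e^{-\lambda|y-y'|}$. By
Lyapunov's theorem, the finite-dimensional laws of $U_n$ converge to those of
$U$. Moreover, $\E(U_n(y)-U_n(y'))^2=O(|y-y'|+1/n)$. So the average above is
approximated in $L_1$, uniformly in large $n$, by Riemann sums involving a fixed
finite set of values of $U_n$. Hence $V_{++}\distr\Xi$.

\medskip\noindent
\emph{Step 2: joint convergence.} We have
$\|V-V^0\|\le\|\tB-I\|\tr V^0$ and $\E\tr V^0=2$. So \eqref{conc} gives
$\E\|V-V^0\|\to0$. Propositions \ref{lind} and \ref{lev} give, for every
rectangle $K$,
\[
 \E\big|\PP(F_n\in K\mid X_0)-\PP(\zeta\in K)\big|\to0 .
\]
As $V^0$ is a function of $X_0$, we conclude that
$(F_n,V)\distr(\zeta,V_\infty)$ with independent components. Now \eqref{joint}
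follows from \eqref{HV}.

\medskip\noindent
\emph{Step 3: second moments.} Fix $\delta>0$. Truncate all innovations at one
high level, and then center and standardize them. By uniform integrability, this
produces uniformly bounded independent variables $\eps'_u$ with
$\E(\eps_u-\eps'_u)^2\le\delta^2$ in all the models. Let $Z',A^{*\prime},V'$
refer to the stationary solution driven by $\eps'$. Then
$\E|\Sigma^{-1/2}(Z(u)-Z'(u))|^2\le2\delta^2$. The terms of the sum
$A^*-A^{*\prime}$ are orthogonal, so
\[
 \E|A^*-A^{*\prime}|^2\le8\delta^2,\qquad\E\|V-V'\|\le C\delta ,
\]
with an absolute constant $C$. By Step 2, \eqref{joint} holds for
$(A^{*\prime},V')$, and the limit does not depend on $\delta$. Letting
$\delta\to0$ proves \eqref{joint}. \qed

\section{Proof of Theorem \ref{rate}(iii)}

Here $\varrho=1-1/n$, $P=\varrho D_+/\sqrt2$ and $\sigma^2\asymp n^{1/2}$. Put
\[
 \xi:=e_+^\top A^*=\langle Z_+,\eps\rangle/v,\qquad
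 v^2:=N\sigma^2(1+q)\asymp n^{5/2}.
\]
The variable $\xi$ is a centered quadratic form in the Gaussian innovations,
with variance $1$. The linear map taking all innovations to $Z_+$ has norm at
most $\sqrt2/(1-\varrho)=\sqrt2\,n$. Hence $\xi=\sum_i\gamma_i(\xi_i^2-1)$ with
independent standard normal $\xi_i$, where
\[
 2\sum_i\gamma_i^2=1,\qquad\gamma:=\max_i|\gamma_i|\le Cn^{-1/4}.
\]
Let $\kappa_3:=\E\xi^3=8\sum_i\gamma_i^3$, so that $|\kappa_3|\le4\gamma$.

We first bound $\kappa_3$ from below. Put
$\partial:=\langle Z_+,\nabla\rangle$, and integrate by parts twice as in
\eqref{ibp}, conditionally on $X_0$. This gives
\[
 v^3\kappa_3=2\,\E\,\partial^2\langle Z_+,\eps\rangle
 =6\,\E\langle Z_+,L_+Z_+\rangle .
\]
Use \eqref{rep}, \eqref{spec} and the fact that the conditional mean of
$X_{t-1}$, given the levels up to $i-1$, is $P^{t-i}X_{i-1}$. We obtain
\[
 \E\langle Z_+,L_+Z_+\rangle=\frac\varrho{\sqrt2}\sum_{j=0}^{n-2}\binom{n-j}2
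 \int\frac{|d_+|^4|p|^{2j}}{1-|p|^2}\ge cn^{7/2},
\]
because the integrand is at least $cn$ for $|\omega|\le n^{-1/2}$. Thus
$\kappa_3\ge cn^{-1/4}$.

The characteristic function of $\xi$ is
$\varphi(u)=\prod_ie^{-\mathrm i\gamma_iu}(1-2\mathrm i\gamma_iu)^{-1/2}$. For
$|u|\le n^{1/12}$, expanding its logarithm gives
\[
 \varphi(u)=e^{-u^2/2}\big(1-\mathrm i\kappa_3u^3/6+O(n^{-1/2}(u^4+u^6))\big).
\]
By concavity of the logarithm, for all $u$ and large $n$,
\[
 |\varphi(u)|\le(1+4\gamma^2u^2)^{-1/(8\gamma^2)}\le(1+u^2/6)^{-3}.
\]
So $\int_{|u|>n^{1/12}}|\varphi(u)/u|\,\dd u=O(n^{-1/2})$. Fourier inversion
yields, uniformly in $x$,
\begin{equation}\label{edge}
 \PP(\xi\le x)=\Phi(x)+\frac{\kappa_3}6(1-x^2)\Phi'(x)+O(n^{-1/2}),
\end{equation}
where $\Phi$ is the standard normal distribution function.

It remains to pass from $\xi$ to $F_n$. By \eqref{conc}, $B_n$ is regular with
probability $1-O(n^{-1/2})$. In that case, by \eqref{sqrt}, $e_+^\top F_n$ has
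the sign of $(B_{--}+\sqrt{\det B_n})A_+-B_{+-}A_-$, where the subscripts denote
the entries of $B_n$ and $A_n$ in the basis $e_\pm$. Therefore
$e_+^\top F_n\le0$ whenever
\[
 \xi\le-\frac{|V_{+-}|\,|e_-^\top A^*|}{V_{--}} .
\]
By Lemma \ref{V} and the equivalence of norms on Gaussian polynomials,
$\E(V_{+-}\,e_-^\top A^*)^2\le C/n$ and $\PP(V_{--}<1/2)\le C/n$. So the
fraction exceeds $n^{-1/3}$ with probability $O(n^{-1/3})$. By \eqref{edge},
\[
 \PP(e_+^\top F_n\le0)\ge\PP(\xi\le-n^{-1/3})-O(n^{-1/3})
 =\frac12+\frac{\kappa_3}{6\sqrt{2\pi}}-O(n^{-1/3})\ge\frac12+cn^{-1/4}
\]
for all large $n$. \qed

\end{document}
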